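\documentclass[a4paper,11pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage{babel,amsmath,amssymb,amsthm,titlesec}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage[margin=2.5cm]{geometry}

\titleformat{\section}{\normalfont\bfseries}{\thesection.}{1em}{}

\renewcommand{\P}{\operatorname{P}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem*{theorem}{Main theorem}

\title{An elementary derivation of the optimal sequential test\\
for the drift of a fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Muravlev and Zhitlukhin which
describes the Bayesian sequential test for the sign of the drift of a
fractional Brownian motion. The continuity of the stopping boundary is deduced
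from Brownian scaling, and its integral equation from two inequalities for the
crossings of a thin band adjacent to it. No free-boundary problem, smooth-fit
condition or local time-space calculus is needed. The argument also covers the
initial time interval which was excluded for Hurst parameters below $1/2$.

\smallskip
\textit{Keywords:} Chernoff's test, fractional Brownian motion, optimal
stopping, integral equation, Brownian scaling.

\smallskip
\textit{AMS Subject Classification:} 60G40, 62L10, 62L15.
\end{abstract}

\section{Introduction}
Suppose a linear trend with a normally distributed slope is observed in
fractional Brownian noise, and the sign of the slope has to be identified.
Each unit of observation time has a fixed price, and a wrong answer costs the
absolute value of the slope. Muravlev and Zhitlukhin \cite{MZ} reduced this
problem to optimal stopping of a standard Brownian motion. They proved that
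one should stop on reaching either of two symmetric curves, and that these
curves are determined by a nonlinear integral equation. The purpose of this
paper is to prove their theorem by elementary means.

The proof in \cite{MZ} goes through the regularity of the value function. That
function is shown to be continuous, to solve a parabolic equation and to
satisfy the smooth-fit condition, after which Peskir's It\^o formula with local
time on curves \cite{P05} is applied to it. The optimality of the first entry
into the stopping set is taken from an extension of the general theory to
unbounded payoffs. We use none of these results. Our tools are the strong
Markov property, optional stopping and Brownian scaling.

Two observations make this possible. The first is that a rescaled stopping rule
for one starting time is a rule for a nearby starting time, and this bounds the
ratio of the two values of the boundary. The second is that the two sides of
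the integral equation can be compared by following the process as it crosses a
thin band. A band just inside the boundary gives one inequality, because
continuing there is profitable. A band just outside gives the opposite
inequality, because continuing there is not.

The testing problem goes back to Chernoff \cite{C1}, who posed it for a
standard Brownian motion. For that case the integral equation was found in
\cite{ZM}, and Ekstr\"om and Vaicenavicius \cite{EV} studied a related test
with a general prior. De Angelis and Stabile \cite{DS} obtained Lipschitz
stopping boundaries from estimates of the derivatives of the value function.
Building on their method, Campbell and Engelund \cite{CE} recently derived
integral equations for non-monotone boundaries in sequential inference. They
assume a smooth terminal loss and a running cost with bounded logarithmic
derivative, and neither assumption holds here. The local time-space formula has
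also been avoided in other problems: by Ekstr\"om and Janson \cite{EJ}, through
first-passage arguments, and by Ano \cite{A}, through a weak Duhamel
representation of the value function.

Let us mention the ideas that we borrow. The uniqueness argument is a condensed
form of Peskir's \cite{P05b}, which is also followed in \cite{MZ}. Comparison
and scaling are old tools in optimal stopping; see Bather \cite{B} and Shepp
\cite{S}. Taking maxima of good stopping times is a classical way to produce an
optimal one, cf.\ \cite{CRS}. The crossing times are those familiar from
L\'evy's downcrossing construction of local time, and our use of them is close
in spirit to the trading interpretation of the early exercise premium by Carr,
Jarrow and Myneni \cite{CJM}.

Section~\ref{setup} recalls the stopping problem. The theorem is stated in
Section~\ref{main} and proved in Section~\ref{proofs}. The appendix, on which
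the proof does not depend, deals with the starting time $t=0$.

\section{The test and the optimal stopping problem}
\label{setup}
Let $Z_t=\theta t+B^H_t$, where $B^H$ is a fractional Brownian motion with
Hurst parameter $H\in(0,1)$, and $\theta\sim N(\mu,\sigma^2)$ is independent of
$B^H$. A test stops observing $Z$ at a time $\tau$ and announces a sign $d$.
Its risk is $\E(\tau+|\theta|\I(d\ne\sgn\theta))$. Put
\[
\gamma=\frac1{2-2H}>\frac12,\qquad
f(t)=M\Bigl(\frac t{1-t}\Bigr)^\gamma,\quad t\in[0,1),
\]
where $M=M_{\sigma,H}$ is a positive constant whose value will play no role.
For a standard Brownian motion $W$, define
\begin{equation}
V(t,x)=\inf_{\rho<1-t}\E\bigl(f(t+\rho)-|W_\rho+x|\bigr)-f(t),
\qquad t\in[0,1),\ x\in\R,
\label{V}
\end{equation}
the infimum being taken over stopping times of $W$. At $t=1$ stopping is
immediate and $V(1,x)=-|x|$.

In Section~3 of \cite{MZ}, a deterministic change of time turns the posterior
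mean of $\theta/\sigma$ into a Brownian motion, and the search for the best
test into problem \eqref{V} with $(t,x)=(0,\mu/\sigma)$. We recall this only as
motivation: the theorem and its proof concern problem \eqref{V} alone.

\section{The main result}
\label{main}
Let
\[
t_0=\max\Bigl(0,\ \frac{1-2H}{4(1-H)}\Bigr)=\frac{(1-\gamma)^+}{2},
\]
and, with $\zeta$ a standard normal random variable,
\[
G(t,x)=\E|\zeta\sqrt{1-t}+x|-|x|,\qquad
F(t,x,s,y)=f'(s)\P(|\zeta\sqrt{s-t}+x|\le y).
\]

\begin{theorem}
1) There is a continuous function $A$ on $(0,1]$, strictly positive on $(0,1)$,
non-increasing on $(t_0,1]$ and with $A(1)=0$, such that for all $t\in(0,1]$
and $x\in\R$ the stopping time
\[
\rho^*(t,x)=\inf\{s\ge0:|W_s+x|\ge A(t+s)\}
\]
is optimal in problem \eqref{V}. In addition,
\begin{equation}
A(t)\le\frac{(1-t)^\gamma}{2Mt^{\gamma-1}},\qquad t\in(2t_0,1].
\label{bound}
\end{equation}
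2) For every $a\in[0,1)$, the function $A$ is the only continuous non-negative
solution on $(a,1)$ of the equation
\begin{equation}
G(t,A(t))=\int_t^1F(t,A(t),s,A(s))\,ds,\qquad t\in(a,1).
\label{inteq}
\end{equation}
\end{theorem}

The main theorem of \cite{MZ} is obtained by restricting $A$ to $(t_0,1]$ and
taking $a=t_0$. The interval $(0,t_0]$, which is non-empty when $H<\frac12$,
was left open there because the monotonicity of $A$ was needed to apply the
It\^o formula. In our proof the monotonicity is never used, so this interval
requires no extra work. We will also see that $A$ is locally Lipschitz on
$(0,1)$. Note that no bound or behaviour near $t=1$ is imposed on the competing
solutions in part~2.

\section{The proof of the theorem}
\label{proofs}
There are five steps: (i) define and bound $A$; (ii) obtain its monotonicity
and continuity by scaling; (iii) show that $\rho^*$ is optimal; (iv) derive the
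integral equation by crossing a band; (v) show that it has no other solution.

Given a starting point $(t,x)$ with $0<t<1$, write $X_s=x+W_{s-t}$ for
$s\in[t,1]$, and let $\F_s$ be the completed filtration of $X$. Stopping times
of $X$ take values in $[t,1]$, with $\inf\emptyset=1$. For stopping times
$\eta\le\tau$ define the gain from continuing between them, the expected gain,
and its supremum:
\[
Y(\eta,\tau)=|X_\tau|-|X_\eta|-\int_\eta^\tau f'(s)\,ds,\qquad
J_{t,x}(\tau)=\E Y(t,\tau),\qquad U(t,x)=\sup_\tau J_{t,x}(\tau).
\]
Since $f(1-)=\infty$, we have $J_{t,x}(\tau)=-\infty$ unless $\tau<1$ a.s.
Hence $U(t,x)=-V(t,x)-|x|$, and problem \eqref{V} amounts to maximizing
$J_{t,x}$. Clearly $0\le U\le1$.

Two facts will be used repeatedly. By the strong Markov property,
\begin{equation}
\E(Y(\eta,\tau)\mid\F_\eta)\le U(\eta,X_\eta)\quad\text{on }\{\eta<1\}.
\label{markov}
\end{equation}
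By optional stopping,
\begin{equation}
\E|X_\tau|=\E|X_\eta|\quad\text{if $X$ has no zeros on $[\eta,\tau)$},
\label{nozero}
\end{equation}
because in this case $|X_\tau|-|X_\eta|=\sgn(X_\eta)(X_\tau-X_\eta)$.

\medskip
(i) Let $\rho<1-t$ be a stopping time of $W$. From $|y|=y+2y^-$ and
$\E W_\rho=0$ we get
\begin{equation}
J_{t,x}(t+\rho)=\E\Bigl(2(x+W_\rho)^--\int_0^\rho f'(t+r)\,dr\Bigr),
\qquad x\ge0.
\label{J}
\end{equation}
The right-hand side is continuous and non-increasing in $x$. So $U(t,\cdot)$ is
lower semicontinuous and non-increasing on $[0,\infty)$, and it is even by
symmetry. Therefore there is $A(t)\in[0,\infty]$ such that
\[
U(t,x)>0\iff|x|<A(t).
\]
We have $A(t)>0$, since $J_{t,0}(t+r)=\sqrt{2r/\pi}-f(t+r)+f(t)>0$ for small
constant $r>0$.

Next, observe that
\[
f'(t)=\frac{M\gamma\,t^{\gamma-1}}{(1-t)^{\gamma+1}},\qquad
\frac{f''(t)}{f'(t)}=\frac{2t+\gamma-1}{t(1-t)}.
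\]
Thus $f'$ increases on $(t_0,1)$, and its minimum over $[t,1)$ is
$c=f'(t\vee t_0)$. If $x\ge1/(2c)$, then $2(x+w)^-\le cw^2$ for all $w\in\R$:
indeed, for $w=-x-z$ with $z\ge0$ we have $cw^2\ge4cxz\ge2z$. As
$\E W_\rho^2=\E\rho$, the expression \eqref{J} is non-positive for such $x$.
Consequently,
\begin{equation}
A(t)\le\frac1{2f'(t\vee t_0)}.
\label{bound2}
\end{equation}
This implies \eqref{bound}, because $1-t\le\gamma$ when $t>2t_0$. It also shows
that $A(t)\to0$ as $t\to1$, and we set $A(1)=0$.

\medskip
(ii) Suppose $t,s\in(0,1)$ and $\lambda\in(0,1]$ satisfy
\begin{equation}
\lambda^2(1-t)\le1-s,\qquad
\lambda f'(s+\lambda^2r)\le f'(t+r)\quad\text{for }0\le r<1-t.
\label{scale}
\end{equation}
We claim that $A(s)\ge\lambda A(t)$. If $\rho<1-t$ is a stopping time of $W$,
then $\lambda^2\rho<1-s$ is a stopping time of the Brownian motion
$r\mapsto\lambda W_{r/\lambda^2}$. Using it from the point $(s,\lambda x)$
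gives
\[
U(s,\lambda x)\ge\lambda\E\Bigl(|x+W_\rho|-|x|
-\int_0^\rho\lambda f'(s+\lambda^2r)\,dr\Bigr)\ge\lambda J_{t,x}(t+\rho).
\]
Hence $U(s,\lambda x)\ge\lambda U(t,x)$, and the claim follows.

Taking $\lambda=1$ and $t_0<s<t$, we see that $A$ is non-increasing on
$(t_0,1]$.

Now let $t,s$ vary in a compact subinterval of $(0,1)$, and put
$\lambda=e^{-C|t-s|}$. The functions $\log t$ and $\log(1-t)$ are Lipschitz on
this subinterval, so the first condition in \eqref{scale} holds if the constant
$C$ is large. That condition gives
$\frac{1-t-r}{1-s-\lambda^2r}\le\frac{1-t}{1-s}$, while
$\frac{s+\lambda^2r}{t+r}$ always lies between $\lambda^2$ and $s/t$. Therefore
\[
\frac{\lambda f'(s+\lambda^2r)}{f'(t+r)}\le
\max\Bigl\{\lambda^{2\gamma-1},\ \lambda\Bigl(\frac st\Bigr)^{\gamma-1}\Bigr\}
\Bigl(\frac{1-t}{1-s}\Bigr)^{\gamma+1}.
\]
Since $2\gamma-1>0$, the same Lipschitz property makes the right-hand side at
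most $1$ for a large $C$ depending only on $\gamma$ and the subinterval. Thus
$A(s)\ge e^{-C|t-s|}A(t)$, and the same is true with $t$ and $s$ interchanged.
So $\log A$ is locally Lipschitz on $(0,1)$, and $A$ is continuous on $(0,1]$.

\medskip
(iii) Fix $(t,x)$ and let $\tau^*=t+\rho^*(t,x)$. We first find some optimal
stopping time, and then compare it with $\tau^*$.

Put $\epsilon(\tau)=U(t,x)-J_{t,x}(\tau)\ge0$. For any two stopping times,
\[
\epsilon(\tau\vee\tau')\le\epsilon(\tau\vee\tau')+\epsilon(\tau\wedge\tau')
=\epsilon(\tau)+\epsilon(\tau').
\]
The process $Y(t,\cdot)$ is continuous with values in $[-\infty,\infty)$ and is
bounded above by the integrable variable $\max_s|X_s|$. By Fatou's lemma,
$\epsilon(\lim\tau_n)\le\liminf\epsilon(\tau_n)$ for any convergent sequence
$\tau_n$. Choose $\tau_n$ with $\epsilon(\tau_n)\le2^{-n}$. The two
inequalities give $\epsilon(\sup_{k\ge n}\tau_k)\le2^{1-n}$, and then
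$\epsilon(\eta)=0$ for $\eta=\limsup\tau_n$. So $\eta$ is optimal; in
particular, $\eta<1$ a.s.

Let us check that $U(\eta,X_\eta)=0$ a.s. If $U(s,y)>0$, then
$J_{s,y}(s+\rho)>0$ for some stopping time $\rho$ of $W$. After truncation we
may assume that $\rho$ is bounded by a constant less than $1-s$. The expected
gain of this fixed rule is then defined and continuous as a function of the
starting point near $(s,y)$, so it is positive on a neighbourhood of $(s,y)$.
Countably many such neighbourhoods cover $\{U>0\}$. If $(\eta,X_\eta)$ fell in
one of them with positive probability, we could improve on $\eta$ by applying,
on that event, the corresponding rule $\rho$ to $X_{\eta+\cdot}-X_\eta$. This
is impossible.

Hence $\tau^*\le\eta<1$. Since $U(\tau^*,X_{\tau^*})=0$ by the continuity of
$A$, inequality \eqref{markov} yields
$J_{t,x}(\eta)-J_{t,x}(\tau^*)=\E Y(\tau^*,\eta)\le0$. Thus $\tau^*$ is
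optimal, and part~1 is proved.

\medskip
(iv) For a continuous function $B\ge0$ denote
\[
K_B(t,x)=\E\int_t^1f'(s)\I(|X_s|\le B(s))\,ds=\int_t^1F(t,x,s,B(s))\,ds.
\]
Fix $t\in(0,1)$ and $x=A(t)$. We have to show that $G(t,x)=K_A(t,x)$.

Take numbers $0<\alpha<\beta$, one of which is equal to $1$. Put $\tau_0=t$
and, for $k\ge1$,
\[
\eta_k=\inf\{s\ge\tau_{k-1}:|X_s|\le\alpha A(s)\},\qquad
\tau_k=\inf\{s\ge\eta_k:|X_s|\ge\beta A(s)\}.
\]
The ratio $|X_s|/A(s)$ is continuous on $[t,1)$ and tends to infinity as
$s\to1$, since $X_1\ne0$ a.s. So it crosses $[\alpha,\beta]$ only finitely many
times, and $\tau_k=1$ for all large $k$. On the intervals
$[\tau_{k-1},\eta_k)$ we have $|X_s|>\alpha A(s)$, and on the intervals
$[\eta_k,\tau_k)$ we have $|X_s|<\beta A(s)$. Hence
\begin{equation}
K_{\alpha A}(t,x)\le\sum_{k\ge1}\E\int_{\eta_k}^{\tau_k}f'(s)\,ds
\le K_{\beta A}(t,x).
\label{cost}
\end{equation}
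Moreover, $\E|X_{\eta_k}|=\E|X_{\tau_{k-1}}|$ by \eqref{nozero}, so telescoping
and dominated convergence give
\begin{equation}
G(t,x)=\E|X_1|-x=\sum_{k\ge1}\E\bigl(|X_{\tau_k}|-|X_{\eta_k}|\bigr).
\label{reward}
\end{equation}

Compare these two sums term by term; the event $\{\eta_k=1\}$ contributes to
neither. If $\beta=1$, then after $\eta_k$ the time $\tau_k$ is the optimal
rule found in (iii). Its conditional gain is $U(\eta_k,X_{\eta_k})\ge0$, so
$\E Y(\eta_k,\tau_k)\ge0$. If $\alpha=1$, then $|X_{\eta_k}|=A(\eta_k)$ on
$\{\eta_k<1\}$, and \eqref{markov} gives $\E Y(\eta_k,\tau_k)\le0$. Combining
each case with \eqref{cost} and \eqref{reward}, we obtain
\[
K_{\alpha A}(t,x)\le G(t,x)\le K_{\beta A}(t,x)
\qquad\text{whenever }0<\alpha<1<\beta.
\]
It remains to let $\alpha,\beta\to1$. Dominated convergence applies, because
\[
F(t,x,s,\beta A(s))\le\frac{2\beta f'(s)A(s)}{\sqrt{2\pi(s-t)}}
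\]
and $f'A$ is bounded on $[t,1)$ by \eqref{bound2}. This proves \eqref{inteq}.

\medskip
(v) Let $B$ be any continuous non-negative solution of \eqref{inteq} on
$(a,1)$. Put $\Delta=K_B-G$ for $t\in(a,1)$, and $\Delta(1,\cdot)=0$. This
function is bounded below, may equal $+\infty$, and satisfies
$\Delta(t,\pm B(t))=0$. By the strong Markov property, for any stopping time
$\eta$,
\begin{equation}
\Delta(t,x)=\E\Bigl(\int_t^\eta f'(s)\I(|X_s|\le B(s))\,ds
-|X_\eta|+|x|+\Delta(\eta,X_\eta)\Bigr).
\label{Delta}
\end{equation}
First take $\eta=\inf\{s\in[t,1):|X_s|=B(s)\}$, so that the last term vanishes.
If $|x|\ge B(t)$, then $|X_s|>B(s)$ on $[t,\eta)$, and \eqref{nozero} gives
$\Delta(t,x)=0$. If $|x|<B(t)$, then the indicator equals $1$, and
$\Delta(t,x)=-J_{t,x}(\eta)\ge-U(t,x)$. Thus
\begin{equation}
\Delta(t,x)=0\ \text{ for }|x|\ge B(t),\qquad
\Delta(t,x)\ge0\ \text{ for }|x|\ge A(t).
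\label{signs}
\end{equation}

Suppose $B(t)>A(t)$ for some $t$. Apply \eqref{Delta} with $x=B(t)$ and
$\eta=\inf\{s\ge t:|X_s|\le A(s)\}$. By \eqref{nozero} and \eqref{signs},
\[
0\ge\E\int_t^\eta f'(s)\I(|X_s|\le B(s))\,ds.
\]
However, there are $y,z$ and $\delta>0$ such that $A<y<z<B$ on $[t,t+\delta]$.
With positive probability $X$ stays above $y$ on this interval and ends it
below $z$, and on that event the integral is positive. This contradiction shows
that $B\le A$.

Now for any $t\in(a,1)$ and $x=A(t)$, formula \eqref{signs} and step (iv) give
$K_B(t,x)=G(t,x)=K_A(t,x)$, that is,
\[
\int_t^1f'(s)\P\bigl(B(s)<|X_s|\le A(s)\bigr)\,ds=0.
\]
Hence $B=A$ almost everywhere on $(t,1)$. Since $t$ is arbitrary and both
functions are continuous, $B=A$ on $(a,1)$. The theorem is proved.\qed

\section*{Appendix}
The test of Section~\ref{setup} starts at $t=0$, so we record what the argument
gives at this point.

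\medskip
(a) Optimality. Formula \eqref{J} and the definition of $A(t)\in[0,\infty]$
remain valid for $t=0$. So does step (iii), with neighbourhoods taken in
$[0,1)\times\R$. These neighbourhoods show that $\{U>0\}$ is open, which gives
$U(\tau^*,X_{\tau^*})=0$ without using the continuity of $A$ at $0$. Thus
$\rho^*(0,x)$ is optimal for every $H\in(0,1)$.

\medskip
(b) Finiteness of $A(0)$. This question is raised in \cite{MZ} for
$H>\frac12$; see also the later note \cite{M20} on the asymptotics of the
boundaries. Let $p=2\gamma>1$. By the Burkholder--Davis--Gundy inequality,
there is a constant $C_p$ such that $\E|W_\rho|^p\le C_p\E\rho^{p/2}$ for all
bounded stopping times $\rho$. Since $(x+w)^-\le x^{1-p}|w|^p$ for $x>0$, and
$f(\rho)\ge M\rho^\gamma$, formula \eqref{J} yields
\[
J_{0,x}(\rho)\le(2C_px^{1-p}-M)\E\rho^\gamma.
\]
Therefore $A(0)\le(2C_p/M)^{1/(p-1)}<\infty$ for every $H\in(0,1)$.

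\begin{thebibliography}{99}
\small
\bibitem{A} K.~Ano. Multiple stopping and exercise boundaries for American put
options. arXiv:2610.30637, 2026.

\bibitem{B} J.~A.~Bather. Bayes procedures for deciding the sign of a normal
mean. \emph{Proc. Cambridge Philos. Soc.}, 58:599--620, 1962.

\bibitem{CE} S.~Campbell and K.~K.~Engelund. When should one stop the most
exciting game? Sequential inference for win-martingales. arXiv:2608.12291,
2026.

\bibitem{CJM} P.~Carr, R.~Jarrow, and R.~Myneni. Alternative characterizations
of American put options. \emph{Math. Finance}, 2:87--106, 1992.

\bibitem{C1} H.~Chernoff. Sequential tests for the mean of a normal
distribution. In \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.},
vol.~1, pages 79--91, 1961.

\bibitem{CRS} Y.~S.~Chow, H.~Robbins, and D.~Siegmund. \emph{Great
Expectations: The Theory of Optimal Stopping}. Houghton Mifflin, 1971.

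\bibitem{DS} T.~De Angelis and G.~Stabile. On Lipschitz continuous optimal
stopping boundaries. \emph{SIAM J. Control Optim.}, 57:402--436, 2019.

\bibitem{EJ} E.~Ekstr\"om and S.~Janson. The inverse first-passage problem and
optimal stopping. \emph{Ann. Appl. Probab.}, 26:3154--3177, 2016.

\bibitem{EV} E.~Ekstr\"om and J.~Vaicenavicius. Bayesian sequential testing of
the drift of a Brownian motion. \emph{ESAIM Probab. Stat.}, 19:626--648, 2015.

\bibitem{M20} A.~A.~Muravlev. Asymptotics of the boundaries in one non-linear
optimal stopping problem. \emph{Russian Math. Surveys}, 75(2):380--382, 2020.

\bibitem{MZ} A.~Muravlev and M.~Zhitlukhin. A Bayesian sequential test for the
drift of a fractional Brownian motion. \emph{Adv. Appl. Probab.},
52(4):1308--1324, 2020. Our references are to the 2018 version,
arXiv:1804.02757.

\bibitem{P05} G.~Peskir. A change-of-variable formula with local time on
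curves. \emph{J. Theoret. Probab.}, 18:499--535, 2005.

\bibitem{P05b} G.~Peskir. On the American option problem. \emph{Math. Finance},
15:169--181, 2005.

\bibitem{S} L.~A.~Shepp. Explicit solutions to some problems of optimal
stopping. \emph{Ann. Math. Statist.}, 40:993--1010, 1969.

\bibitem{ZM} M.~V.~Zhitlukhin and A.~A.~Muravlev. On Chernoff's hypotheses
testing problem for the drift of a Brownian motion. \emph{Theory Probab.
Appl.}, 57(4):708--717, 2013.
\end{thebibliography}

\end{document}
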